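\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{\bf Paying for Pickups:\\ A Sharp Threshold for Robust Surge Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Surge prices respond to the number of drivers online, and drivers who log off together can turn this feedback into costly price cycles. We show that a platform's ability to prevent this depends on how the rate $\theta$ at which riders pay for pickup time compares with the drivers' cost $c_d$ of that time. In the stationary model of Yu, Ma and Wierman, every stabilizing policy has a stable cycle when $\theta<c_d$, even with a price floor. When $\theta\ge c_d$, a simple rule has none, whatever strategies drivers use. We then allow many regions, heterogeneous drivers and arbitrary random shocks, with prices that move at speed at most $\ell$ and rely on data of age $\delta$. In dense markets, the optimal guarantee on the welfare loss of the worst equilibrium is $\Theta(1)$, $\Theta(\ell^{-1/2}+\delta^{1/3})$ or $\Theta(\ell^{-1}+\delta^{1/2})$, according as $\theta$ is below, equal to or above $c_d$. The optimal rule is budget balanced and observes only the local number of online drivers. A platform that knows the market and commands its drivers cannot improve on the last rate.
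\end{abstract}

\section{Introduction}

Ridesharing platforms set prices by feedback. When few drivers are available the price goes up, which protects the pool of idle cars and keeps pickups short \citep{castillo}. The feedback is deliberately gradual, and it acts on data that are slightly out of date. Its input is also under the drivers' control, since any driver can disappear from the count by closing the app.

Drivers have noticed. Coordinated log-offs have been reported at airports, and price data suggest that they occur in many cities \citep{schroeder}. \citet{ymw} showed that such behavior needs no enforcement. Once the other drivers are offline, a driver who stays online faces a very long pickup, so she prefers to join them. The result is an equilibrium in which prices cycle and much of the welfare is lost.

Their remedy is a price floor. It is calibrated to a known demand curve in a single stationary region, and it is proved to work against one family of threshold strategies. They leave open other strategies, several regions sharing a pool of drivers, and random conditions that the platform does not know. They close by asking how to quantify the tension between adapting to participants' actions and resisting their coordination. This paper addresses the following questions:
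\begin{enumerate}[label=(\roman*)]\itshape
\item What does it take to remove price cycles for all driver strategies?
\item Can a rule that knows neither supply nor demand be nearly efficient in every equilibrium of a changing, multi-region market?
\item How much welfare must a platform give up because its drivers are strategic?
\end{enumerate}

The main difficulty is that the price the platform should be tracking is itself an equilibrium object. It depends on what drivers expect, their expectations depend on the pricing rule, and they may coordinate on signals unrelated to supply or demand.

\subsection{Contributions}

We add one parameter to the fare: the rider pays the driver a fixed rate $\theta$ per unit of pickup time. The model of \citet{ymw} is the case $\theta=0$. The answers to all three questions change when $\theta$ reaches the drivers' cost of pickup time, $c_d$.

\paragraph{The Model}
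We first use the stationary model of \citet{ymw}, with no restriction on strategies. We then consider general markets, in which drivers of several types take repeated trips, relocate, and log on and off at will. Arrivals, values, costs and travel conditions follow arbitrary correlated processes, with no bound on how quickly they change. The platform posts one price per region. Prices change at speed at most $\ell$ and use information that is at least $\delta$ old. We measure welfare against a planner who has the drivers' information, controls every driver, and pays nothing for pickups.

\paragraph{Main Results}
In the stationary model, every stabilizing policy admits a stable cycle if $\theta<c_d$ (Proposition~\ref{prop:cycle}). If $\theta\ge c_d$, raising the price below a target number of online drivers and lowering it above the target leaves no stable cycle, however fast prices move (Theorem~\ref{thm:nocycle}).

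Our main result determines the best welfare guarantee that a policy can give over all equilibria of all dense general markets (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\begin{center}
\begin{tabular}{lc}
\toprule
Pickup pay & Loss per region per unit of time\\
\midrule
Below cost, $\theta<c_d$ & $\Theta(1)$\\
At cost, $\theta=c_d$ & $\Theta(\ell^{-1/2}+\delta^{1/3})$\\
Above cost, $\theta>c_d$ & $\Theta(\ell^{-1}+\delta^{1/2})$\\
\bottomrule
\end{tabular}
\end{center}
The first row is elementary. The upper bounds in the other two come from a rule that sees only the number of drivers online in its own region. The lower bounds apply to policies that know the market. The last one applies even when drivers do as they are told. Thus, when pickups are paid above cost, ignorance of the market and strategic behavior together cost only a constant factor. Exact reimbursement, which may seem the natural choice, is polynomially worse.

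The key observation is that drivers can wait. As a result, the lowest payment a driver accepts is a bounded supermartingale, up to a bounded drift. Its quadratic variation is therefore bounded in every equilibrium, regardless of the volatility of the market, and a slowly moving price can follow it.

\subsection{Related Work}

The closest work is \citet{ymw}, from whom we take the stationary model and the speed limit on prices. \citet{schroeder} and \citet{bai} also analyze the withholding of supply, and \citet{tripathy} consider bonuses and freeze periods as remedies. \citet{freund} study fluctuations of supply caused by dynamic pricing itself. The economies of density behind long pickups were analyzed by \citet{arnott} and \citet{castillo}. Paying for pickups is an existing idea \citep{auerbach}, and reimbursement at cost resembles the insulating tariffs of \citet{weyl}. Our contribution is to determine what such pay can and cannot guarantee under feedback pricing.

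A second line of work designs prices for strategic drivers. \citet{ma} give welfare-optimal, incentive compatible prices under complete information, and \citet{garg} study incentive compatible surge payments. \citet{cashore} prove that all approximate equilibria of their mechanism are nearly optimal in large stochastic networks. That mechanism knows the distribution of supply and demand and re-solves a stochastic program each period. It has no speed limit, and pickups do not depend on density. \citet{yuma} adjust network prices from week to week without a demand model, and prove convergence under stationary conditions. Our Lemma~\ref{lem:dual} is a version of the duality argument standard in this literature.

Finally, \citet{paesleme} price against an exogenous value that moves by at most $\epsilon$ per round. They obtain tracking error $\Theta(\epsilon)$ and, for martingales, revenue loss $\tilde\Theta(\epsilon^{2/3})$. With $\epsilon=\sqrt\delta$ these are our exponents of $\delta$, and our lower bound uses the same asymmetry between a small mispricing and a lost trade. Our target is endogenous and can jump by large amounts. The idea that intertemporal arbitrage gives prices a martingale structure goes back to \citet{samuelson}. \citet{babaioff} prove welfare guarantees for a gradual fee rule in blockchains with patient bidders, taking the bids as given.

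\section{Model \& Preliminaries}

Drivers and riders are non-atomic. If a mass $n$ of drivers is online in a region, a pickup takes time $\eta(n)=\tau n^{-\alpha}$, where $\tau>0$ and $0<\alpha\le1$. Each unit of pickup time costs the rider $c_r\ge0$ and the driver $c_d>0$.

The rider pays the driver $p+\theta\eta(n)$. The platform controls the \emph{price} $p$, and $\theta\ge0$ is a constant. Values and prices are net of a base fare, so $p$ may be negative. With $\kappa=\theta-c_d$, the rider's \emph{effective cost} and the driver's \emph{net pay} are
\[
e=p+(\theta+c_r)\eta(n),\qquad y=p+\kappa\eta(n).
\]
Let $D(v)$ be the arrival rate of riders with value at least $v$. Trips occur at rate $d=D(e)$, and each online driver is dispatched at rate $\rho=d/n$. At $n=0$ we put $e=\infty$ and $d=\rho=0$, and $y$ takes its limiting value: $-\infty$, $p$ or $+\infty$ according to the sign of $\kappa$. We use $0\cdot\infty=0$.

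In equilibrium, a driver is online if she strictly prefers a trip to waiting, and offline if she strictly prefers to wait. When $\rho>0$ this is just best response. When $\rho=0$ it is a tie-breaking convention, the one used by \citet{ymw}. Some convention of this kind is needed, since no rider requests a trip from an empty market.

\subsection{The Stationary Market}

Time is continuous and there is one region. Drivers arrive at rate $\lambda_d>0$, pay $c_d$ per unit of time while waiting, and leave after one trip. Riders arrive at rate $\lambda_r>\lambda_d$. The demand $D$ is continuous, and strictly decreasing wherever $0<D<\lambda_r$. The socially optimal steady state (SOSS) has all drivers online, $d=\lambda_d$, and
\[
n^*=\big(\alpha\tau\lambda_d(c_r+c_d)/c_d\big)^{1/(1+\alpha)}
\]
\citep[Proposition 2.2]{ymw}. Write $N$ for the mass of waiting drivers, online or not, and $u$ for their optimal continuation payoff. A policy sets $\dot p\in[-\ell_-,\ell_+]$ based on $(p,n)$, where $\ell_\pm>0$.

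\begin{definition}[Stable cycle]\label{def:cycle}
A periodic equilibrium consists of absolutely continuous functions $p,N,u$ and a measurable function $n\in[0,N]$, with a common period, such that for almost all $t$ the price follows the policy and
\[
\dot N=\lambda_d-d,\qquad \dot u=c_d-\rho\,(y-u)^+,\qquad
n=\begin{cases}N&\text{if }y>u,\\0&\text{if }y<u.\end{cases}
\]
It is a \emph{stable cycle} unless $(p,N,n)$ is almost everywhere constant.
\end{definition}

The equation for $u$ is the drivers' Bellman equation. The definition includes the threshold cycles of \citet{ymw}, and it permits any other pattern of full or partial log-offs.

\subsection{General Markets}

Here we assume $\theta+c_r>0$ and $\tau\le1$. The horizon is $T\ge1$, and time advances in ticks of length $h$. Uncertainty is described by an arbitrary finite scenario tree, which may include payoff-irrelevant signals. Drivers observe the current node, and $\E_t$ denotes expectation given that node. All quantities indexed by $t$ may depend on it.

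There are finitely many regions and finitely many \emph{driver states}. A state can record a driver's type, location and current activity. Region $i$ has a nonempty set $X_i$ of \emph{idle} states, these sets are disjoint, and only idle drivers can be online. A dispatch moves a driver from an idle state $x$ to a non-idle state $x^+$. In every state she also chooses an action $a$ from a finite set. It costs $\gamma_t(x,a)$ per unit of time and moves her to $x'$ at rate $\mu_t(x,a,x')$. Such moves describe relocating, finishing a trip at a random destination, or ending a shift. A driver whose shift has ended stays in a cost-free, non-idle absorbing state.

Initial masses are arbitrary, and new drivers enter state $x$ at rate $\lambda_t(x)$. Region $i$ has a continuous demand curve $D_{i,t}$. We fix a constant $B\ge2$ and assume:
\begin{enumerate}[label=(A\arabic*)]
\item Values lie in $[0,1]$ and costs $\gamma_t$ in $[0,B]$. Each region's rider arrival rate, each action's total transition rate, and each $|X_i|$ are at most $B$.
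\item Every idle state has $\lambda_t(x)\ge1/B$.
\item From any state and node, a driver's expected time until the end of her shift or the horizon is at most $B$, however she acts and is dispatched.
\end{enumerate}
Assumption (A2) prevents a region from being abandoned altogether. Assumption (A3) holds if $T\le B$, or if shifts end at rate at least $1/B$. If new shifts replace those that end, the regions share a pool of fixed size, and the opportunity cost of a trip is determined by what can be earned on the platform.

Multiplying all masses and arrival rates by $k$ is equivalent to multiplying $\tau$ by $k^{-\alpha}$. \emph{Dense} markets are therefore those with small $\tau$.

\subsection{Platform Pricing and Equilibrium}

Let $\ell\ge1$ and $0<\delta\le1$. An \emph{$(\ell,\delta)$-policy} makes each regional price $p_{i,t}$ a function of the history of the market up to time $t-\delta$, with $|p_{i,0}|\le B$ and $|p_{i,t+h}-p_{i,t}|\le\ell h$.

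In one tick, an online driver is dispatched with probability $h\rho$, and each other move has probability $h\mu$. These events are mutually exclusive. The masses $N_t(x)$ change by the expected amounts, so $N_{t+h}$ is known at time $t$. Since $d=0$ for small $n$, the rate $\rho$ is bounded. Throughout, $h$ divides $\delta$ and $T$ and is sufficiently small in terms of the numerical parameters. None of our bounds depends on $h$.

Let $u_t(x)$ be a driver's optimal continuation payoff, with $u_T=0$, and let $\bar u_t=\E_tu_{t+h}$. For $x\in X_i$, her \emph{reservation price} and her gain from a dispatch are
\[
r_t(x)=\bar u_t(x)-\bar u_t(x^+),\qquad g_t(x)=(y_{i,t}-r_t(x))^+ .
\]
We set $r_T=0$. The Bellman equation is
\begin{align}
u_t(x)&=\bar u_t(x)+h\rho_{i,t}\,g_t(x)+hG_t(x),\label{eq:bellman}\\
G_t(x)&=\max_a\Big\{-\gamma_t(x,a)+\sum_{x'}\mu_t(x,a,x')\big(\bar u_t(x')-\bar u_t(x)\big)\Big\},\notag
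\end{align}
where the term $\rho g$ is absent in non-idle states.

\begin{definition}[Equilibrium and loss]
A profile specifies, at every node, a distribution over actions in each state and the fraction of drivers online in each idle state. It is an \emph{equilibrium} if the actions used attain $G_t(x)$, and the online fraction is $1$ when $y_{i,t}>r_t(x)$ and $0$ when $y_{i,t}<r_t(x)$.

The welfare $W$ is the expected value of the riders served, less all pickup and action costs. Let $\OPT$ be the highest welfare of a planner who sees the current node, chooses all actions, chooses which riders are served by which idle drivers of their region, and has no pickup costs. The \emph{loss} is $\OPT-W$ divided by $T$ and by the number of regions.
\end{definition}

We write $\Delta Z_t=Z_{t+h}-Z_t$ and $\avg Z=\frac1T\E\sum_{t<T}hZ_t$. The letter $C$ denotes positive constants that depend only on $\theta,c_d,c_r,\alpha$ and $B$. In particular, they do not depend on the horizon, the number of regions or the scenario tree.

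\section{Eliminating Price Cycles}

We begin with the stationary market. Call a policy \emph{stabilizing} if it has a rest point $(p,N)$ with $N>0$ that satisfies two conditions. It is asymptotically stable when all drivers are online. Near it, the dynamics with all drivers online, and those with all drivers offline, have unique forward solutions that depend continuously on the initial state. Adding a floor or a cap that is slack at the rest point preserves both conditions.

\begin{proposition}\label{prop:cycle}
If $\theta<c_d$, every stabilizing policy has a stable cycle.
\end{proposition}

\begin{proof}
Consider $y$ and $\rho$ as functions of $(p,N)$ with everyone online. Choose a closed ball $U$ around the rest point, inside its basin of attraction, on which $0<\rho\le\bar\rho$ for some $\bar\rho$ and $\max_Uy-\min_Uy<c_d/\bar\rho$. Choose a concentric closed ball $U'$ whose online orbits stay in $U$, and a strictly smaller one $U''$.

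A sufficiently short log-off by all drivers maps $U''$ into $U'$. Attraction is uniform on compact subsets of the basin, so a sufficiently long online period maps $U'$ into $U''$. By Brouwer's theorem the composition has a fixed point. This gives a nonconstant periodic orbit.

Let $u$ be the payoff of a driver who is online exactly when the others are. Her expected wait is finite and at least $1/\bar\rho$, so $u\le\max_Uy-c_d/\bar\rho<\min_Uy$. Hence $y>u$ during the online period. During the log-off, $y=-\infty<u$. All conditions of Definition~\ref{def:cycle} follow.
\end{proof}

Price floors thus remove threshold cycles but not all cycles, which confirms a possibility raised by \citet{ymw}. For the positive result, fix a target $\bar n>0$ and consider the rule
\begin{equation}\label{eq:bang}
\dot p=\ell_+\ \text{ if }n<\bar n,\qquad
\dot p=-\ell_-\ \text{ if }n>\bar n,\qquad
\dot p\in[-\ell_-,\ell_+]\ \text{ if }n=\bar n .
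\end{equation}
The case of interest is $\ell_+>c_d$, where prices can rise fast enough to make waiting attractive.

\begin{theorem}\label{thm:nocycle}
Let $\theta\ge c_d$ and $\ell_+>c_d$. Rule \eqref{eq:bang} is stabilizing and has no stable cycle. Its only periodic equilibrium is the steady state with $n=N=\bar n$, which is the SOSS when $\bar n=n^*$.
\end{theorem}

Removing cycles requires no information about the market, and the optimal target $n^*$ does not depend on demand. The proof is in Appendix~\ref{app:cycle}. Briefly, we find a function that cannot increase while everyone is online, nor from the start to the end of a period of withholding. The second property holds because a price that drivers push too high could never come down: the drivers who were waiting would all return before the fall.

\begin{example}
Take the running example of \citet{ymw}, with $\lambda_d=1$, $\lambda_r=5$, uniform values on $[0,1]$, $c_r=0$, $c_d=0.03$, $\alpha=1/2$, $\tau=3\sqrt3/4$ and $\ell_\pm=0.1$. They exhibit a cycle that lowers welfare from $0.8325$ to $0.3985$. Rule \eqref{eq:bang} with $\theta=0.03$ and $\bar n=0.75$ has no cycle. Its steady state has price $0.755$ and pickup fee $0.045$, so the total fare is the original SOSS fare of $0.8$.
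\end{example}

\section{Robust Pricing in General Markets}

In a general market there is no steady state to reach, but nearly the same rule works. Let $R=1+2B^2$. Let $f$ equal $\ell_+$ on $[0,\bar n]$ and $-\ell_-$ on $[2\bar n,\infty)$, and be linear in between. Each region separately runs the \emph{local rule}
\begin{equation}\label{eq:rule}
q_{t+h}=\Pi\big(q_t+hf(n_t)\big),\qquad p_t=q_{t+h-\delta},
\end{equation}
where $q_t=0$ for $t\le0$ and $\Pi$ is the projection onto $[-R-3,R+3]$. With $\delta'=\max\{\delta,\bar n\}$, we use the following parameters.
\begin{center}
\begin{tabular}{cccc}
\toprule
&$\bar n$&$\ell_+$&$\ell_-$\\
\midrule
$\theta>c_d$&$\tau^{2/(1+2\alpha)}/(6B^2)$&$\min\{\ell,(\delta')^{-1/2}\}$&$\ell_+$\\
$\theta=c_d$&$\tau^{3/(1+3\alpha)}/(6B^2)$&$\min\{\ell,(\delta')^{-2/3}\}$&$\sqrt{\ell_+}$\\
\bottomrule
\end{tabular}
\end{center}
In both cases the rule is an $(\ell,\delta)$-policy, $1\le\ell_-\le\ell_+$, and $|p_t-q_t|\le\ell_+\delta\le1$.

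\begin{theorem}\label{thm:upper}
Let $\theta\ge c_d$. In every general market the local rule has an equilibrium, and every equilibrium has loss at most
\[
\begin{cases}
C\big(\ell^{-1}+\delta^{1/2}+\tau^{1/(1+2\alpha)}\big)&\text{if }\theta>c_d,\\[2pt]
C\big(\ell^{-1/2}+\delta^{1/3}+\tau^{1/(1+3\alpha)}\big)&\text{if }\theta=c_d.
\end{cases}
\]
\end{theorem}

To see why the two cases differ, suppose the price is slightly below what drivers will accept. If $\theta=c_d$, everyone logs off and even the most valuable trips are lost. The rule keeps such events rare by lowering prices more slowly than it raises them. If $\theta>c_d$, each driver who logs off raises the pay of those who remain. Withholding then limits itself, and a small pricing error causes a small loss.

We prove the theorem through four lemmas. Existence follows from a fixed point argument, given in Appendix~\ref{app:exist}. Fix an equilibrium. We work in one region $i$, drop its index, and write
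\[
r_t=\min_{x\in X_i}r_t(x),\qquad \eps=\frac1{\ell_-}+\ell_+\delta'+\eta(\bar n).
\]

\subsection{Reservation Prices}

The first lemma is what replaces an assumption on the volatility of the market.

\begin{lemma}\label{lem:calm}
For each $x\in X_i$ we have $\avg{\rho g(x)}\le C$. If $Z$ is $r$ or any $r(x)$, then $|Z|\le R$ and
\[
\E\sum_{t<T}|\E_t\Delta Z_t|\le CT,\qquad \E\sum_{t<T}(\Delta Z_t)^2\le CT .
\]
\end{lemma}

\begin{proof}
A driver who stays offline pays at most $B^2$ in expectation. Whenever trips occur, $y\le e\le1$. Any two dispatches of a driver are separated by another move, and she expects at most $B^2$ such moves. Thus $-B^2\le u\le1+B^2$, which gives $|Z|\le R$ and $|G|\le B(1+R)$. Taking expectations in \eqref{eq:bellman} and summing over $t$ gives $\avg{\rho g(x)}\le C$.

For $t+h<T$, apply \eqref{eq:bellman} at time $t+h$ to $x$ and $x^+$:
\[
r_t(x)=\E_t\Big[r_{t+h}(x)+h\rho_{t+h}g_{t+h}(x)+hG_{t+h}(x)-hG_{t+h}(x^+)\Big].
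\]
So $\E_t\Delta r_t(x)\le Ch$. This also holds at the last tick, where $r_{T-h}(x)=r_T(x)=0$. Using the minimizing state at time $t$ gives $\E_t\Delta r_t\le Ch$.

The positive parts of $\E_t\Delta Z_t$ therefore sum to at most $CT$, while the expected signed sum is at least $-2R$. This proves the first bound. The second follows from it by taking expectations in
$\sum(\Delta Z_t)^2=Z_T^2-Z_0^2-2\sum Z_t\Delta Z_t$.
\end{proof}

Reservation prices also certify efficiency. Let $S_t(v)=\int_v^\infty D_t$ be the riders' surplus per unit of time at effective cost $v$.

\begin{lemma}\label{lem:dual}
$\OPT-W\le T\sum_i\avg{S_i(r_i)-S_i(e_i)}$.
\end{lemma}

\begin{proof}
The drivers' total expected payoff in equilibrium is
\[
U=\E\sum_xN_0(x)u_0(x)+T\sum_x\avg{\lambda(x)\bar u(x)}.
\]
Drivers receive what riders pay, so $W=U+T\sum_i\avg{S_i(e_i)}$.

Consider any plan, with masses $N^\circ_t(x)$, dispatch rates $d^\circ_t(x)$ from idle states, and total action cost rate $\gamma^\circ_t$. By conservation of flow, the definition of $G$, and the inequality $\bar u_t+hG_t\le u_t$,
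\[
\sum_xN^\circ_{t+h}(x)\bar u_t(x)\le\sum_xN^\circ_t(x)u_t(x)
+h\Big[\gamma^\circ_t+\sum_x\lambda_t(x)\bar u_t(x)-\sum_xd^\circ_t(x)r_t(x)\Big].
\]
The left side has the same expectation as $\sum_xN^\circ_{t+h}(x)u_{t+h}(x)$. Summing over $t$ gives
\[
T\Big\langle\sum_xd^\circ(x)r(x)-\gamma^\circ\Big\rangle\le U.
\]
The value that the plan serves per unit of time in region $i$ is at most $S_i(r_i)+\sum_{x\in X_i}d^\circ(x)r(x)$. Hence $\OPT\le U+T\sum_i\avg{S_i(r_i)}$.
\end{proof}

\subsection{Prices and Pickup Times}

It remains to show that the price stays close to $r$ and that pickups are short. A low price empties the app, so the rule raises it. A high price brings drivers online, so the rule lowers it unless there are few drivers in the region. Most of the next proof deals with that exception.

\begin{lemma}\label{lem:track}
$\avg{|p-r|}\le C\eps$.
\end{lemma}

\begin{proof}
We may assume $h\ell_+^2\le1$ and $h\le\bar n$. We use twice the inequality
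\begin{equation}\label{eq:square}
\big((w+b)^+\big)^2\le(w^+)^2+2w^+b+b^2 .
\end{equation}

\emph{Prices that are too low.}
Let $w=(r-q-\ell_+\delta-\kappa\eta(\bar n))^+$, which is at most $2R+3$. If $w>0$ and $n>\bar n$, then $y<r$, so nobody is online, a contradiction. Thus $w>0$ implies $f(n)=\ell_+$. The projection in \eqref{eq:rule} cannot increase $w$, because $|r|\le R$. By \eqref{eq:square},
\[
\Delta(w^2)\le2w\,\Delta r-2h\ell_+w+2(\Delta r)^2+2h^2\ell_+^2 .
\]
Summing and applying Lemma~\ref{lem:calm} gives $\ell_+\avg w\le C$. So $\avg{(r-p)^+}\le C\eps$.

\emph{Prices that are too high.}
Fix $x\in X_i$, write $N=N(x)$, and let $z=(q-r(x)-\ell_+\delta)^+$. Since $y\ge p$, we have $z\le g(x)$. If $z>0$, all drivers in state $x$ are online, so $f(n)=-\ell_-$ unless $N<2\bar n$. The projection cannot increase $z$ either, and the same calculation gives
\begin{equation}\label{eq:high}
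\ell_-\avg z\le C+2\ell_+\avg{z\one\{N<2\bar n\}} .
\end{equation}

Let $M=\min\{N,3\bar n\}$. By (A2) and $\bar n\le1/(6B^2)$,
\[
N_{t+h}\ge(1-hB-h\rho_t)M_t+\frac hB\ge M_t-3\bar nh\rho_t+\frac h{2B}.
\]
Therefore $\Delta M\ge\frac h{2B}\one\{N<2\bar n\}-3\bar nh\rho$. Multiply by $z$ and use $\avg{\rho z}\le\avg{\rho g(x)}\le C$ to get
\[
\frac1{2B}\avg{z\one\{N<2\bar n\}}\le C\bar n+\frac1T\E\sum_{t<T}z_t\Delta M_t .
\]
Summation by parts gives $\sum z_t\Delta M_t\le C\bar n-\sum M_{t+h}\Delta z_t$. By convexity of the positive part,
\[
\Delta z_t\ge-h\ell_--\one\{z_t>0\}\Delta r_t(x).
\]
Since $M_{t+h}\le3\bar n$ is known at time $t$, Lemma~\ref{lem:calm} yields $\E\sum z_t\Delta M_t\le C\bar n\ell_-T$. Substituting in \eqref{eq:high},
\[
\avg z\le C(1/\ell_-+\ell_+\bar n).
\]
Finally, $(p-r)^+$ is at most $2\ell_+\delta$ plus the sum of $z$ over the at most $B$ states in $X_i$.
\end{proof}

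\begin{lemma}\label{lem:pickup}
The average $\avg{\min\{1,\eta(n)\}}$ is at most $C\eps$ if $\theta>c_d$, and at most $C(\eps+\ell_-/\ell_+)$ if $\theta=c_d$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\theta=c_d$.}
At a tick with $n\le\bar n$, either $\Delta q=h\ell_+$ or $q>R+2$. Since $q$ is bounded and always $\Delta q\ge-h\ell_-$, ticks of the first kind make up a fraction at most $C\ell_-/\ell_+$. Ticks of the second kind have $p-r\ge1$, so their expected fraction is at most $C\eps$ by Lemma~\ref{lem:track}. At all other ticks $\eta(n)\le\eta(\bar n)\le\eps$.

\emph{Case 2: $\theta>c_d$.}
If $x$ attains the minimum $r$, then
\begin{equation}\label{eq:eta}
\kappa\eta(n)=y-p\le g(x)+|p-r| .
\end{equation}
When $n\le\bar n$ we have $d\le\min\{B,\rho\bar n\}$. Otherwise $d\,\eta(n)\le B\eta(\bar n)$. Lemmas~\ref{lem:calm} and~\ref{lem:track} give
\begin{equation}\label{eq:total}
\avg{d\,\eta(n)}\le B\eta(\bar n)+\frac{\bar n}\kappa\sum_{x\in X_i}\avg{\rho g(x)}+\frac B\kappa\avg{|p-r|}\le C\eps .
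\end{equation}

This controls pickups that take place. We must also control times at which long pickups deter riders. The idea is that a state can only become nearly empty through dispatches with long pickups, which \eqref{eq:total} has counted. Define
\[
\varphi(m)=\big(\min\{1,\eta(m)\}-\eta(\bar n)\big)^+,\qquad \Lambda(m)=\int_0^m\varphi .
\]
The function $\varphi$ is Lipschitz and vanishes for $m\ge\bar n$, and $0\le\Lambda\le\bar n$.

Fix any $x\in X_i$, write $N=N(x)$, and let $b\le\min\{N,n\}$ be its online mass. Note that $\rho b\le d\le B$. If $N_t\le3\bar n$, then $\Delta N_t\ge h(\frac1{2B}-\rho b)$, so
\[
\Delta\Lambda(N_t)\ge h\varphi(N_t)\Big(\frac1{2B}-\rho b\Big)-O(h^2).
\]
The implied constant depends only on $B$ and the Lipschitz constant of $\varphi$. If $N_t>3\bar n$, then $N_{t+h}\ge\bar n$ for small $h$, and the inequality holds trivially. The function $m\eta(m)$ is nondecreasing, so
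\[
\rho b\,\varphi(N)\le\rho b\,\eta(b)\le\rho n\,\eta(n)=d\,\eta(n).
\]
Summing over $t$ and using \eqref{eq:total}, we obtain $\avg{\varphi(N(x))}\le C\eps$ for small $h$.

Now consider any tick and a state $x$ attaining $r$. If $g(x)=0$, then $\eta(n)\le|p-r|/\kappa$ by \eqref{eq:eta}. If $g(x)>0$, then $n\ge N(x)$. In either case
\[
\min\{1,\eta(n)\}\le\frac{|p-r|}\kappa+\eta(\bar n)+\sum_{x\in X_i}\varphi(N(x)),
\]
and the right side has average at most $C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Demand is at most $B$ and vanishes above $1$, and $r\ge-R$. Hence
\[
S(r)-S(e)\le B\min\{(e-r)^+,1+R\}\le C\big(|p-r|+\min\{1,\eta(n)\}\big).
\]
When $\theta=c_d$, our parameters give $\ell_-/\ell_+=1/\ell_-\le\eps$. So Lemmas~\ref{lem:dual}--\ref{lem:pickup} bound the loss by $C\eps$ in both cases.

If $\theta>c_d$, then $\eps\le\ell^{-1}+2(\delta')^{1/2}+\eta(\bar n)$, and both $\bar n^{1/2}$ and $\eta(\bar n)$ are at most $C\tau^{1/(1+2\alpha)}$. If $\theta=c_d$, then $\eps\le\ell^{-1/2}+2(\delta')^{1/3}+\eta(\bar n)$, and both $\bar n^{1/3}$ and $\eta(\bar n)$ are at most $C\tau^{1/(1+3\alpha)}$.
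\end{proof}

The pickup fee follows the current pickup time, so it is not itself subject to the speed limit. Little money passes through it, however. Trips occur only when $\eta(n)\le C$, so by Lemma~\ref{lem:pickup} the fees paid per unit of time average at most $C\eps$ in every equilibrium.

\section{Limits of Smooth Pricing}

We now show that no policy improves on these rates. The policy may be designed for the particular market, and it may observe everything that drivers do, with delay $\delta$.

\begin{theorem}\label{thm:lower}
Fix $\ell,\delta,T$ and $\tau$. For each statement below there is a one-region market in which it holds for every $(\ell,\delta)$-policy.
\begin{enumerate}[label=(\alph*)]
\item For any $\theta$, every profile, whether or not it is an equilibrium, has loss at least $(\ell^{-1}+\delta^{1/2})/C$.
\item If $\theta\le c_d$, every equilibrium has loss at least $(\ell^{-1/2}+\delta^{1/3})/C$.
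\item If $\theta<c_d$, some equilibrium has loss at least $1/32$.
\end{enumerate}
\end{theorem}

Letting $\tau\to0$ in Theorems~\ref{thm:upper} and~\ref{thm:lower} gives the table in the introduction. Part (b) applies even to the best equilibrium, so the cost of paying exactly $c_d$ cannot be avoided by helping drivers to coordinate.

In the markets we construct, the cost of a trip jumps by small amounts at random times. The platform must either keep its price high in anticipation of a jump or be too low just after one.

\begin{proof}
\emph{The market.}
There is one idle state, one on-trip state, and the absorbing state. Each has a single action. Drivers move from the first two states to the absorbing state at rate $1$. Idling is free, and being on a trip costs $\gamma_t=\frac12+\frac14Z_t$, where $Z_t\in[-1,1]$ is defined next. The initial idle mass and the entry rate both equal a number $A\ge4$, so there are always enough drivers to serve riders at rate $2$.

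Choose a jump size $m\le1/7$ and a probability $\nu\le1/2$, and let $\omega=\nu m^2$. In each block $[j,j+1)\subseteq[0,T]$, with $j$ an integer, $Z$ restarts from $0$. The block begins with $\lfloor1/(4\omega)\rfloor$ \emph{slots} of length $\omega$. At the start of a slot, $Z$ moves by $+m$ or $-m$ with probability $\nu/2$ each, and otherwise stays put. Once $|Z|\ge3/4$, it is frozen for the rest of the block. Outside the blocks $Z=0$. The scenario tree is generated by $Z$.

Within a block, $Z$ is a martingale with $\E Z^2\le1/4$. It therefore freezes with probability at most $4/9$. The slots cover at least $1/8$ of each block, and the blocks cover at least half of $[0,T]$.

Let $\xi_t\le3/4$ be the expected on-trip cost of a trip dispatched at time $t$:
\[
\xi_t=\E_t\sum_{k\ge1,\ t+kh<T}h(1-h)^{k-1}\gamma_{t+kh}.
\]
If $t$ lies in a slot, the terms within the current block have total weight at least $1-\exp(-1/2)>1/3$. So $\xi_t\ge1/12$, and increasing $Z_t$ by $m$ increases $\xi_t$ by at least $m/12$.

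One stream of riders arrives at rate $1$ with values uniform on $[0,1]$. During slots, a second stream arrives at rate $1$ with values uniform on $[\xi_t-b,\xi_t+b]$, where $b=m/96$. Assumptions (A1)--(A3) hold. The planner serves exactly the riders with value above $\xi_t$.\footnote{Since $A$ can be arbitrarily large, charging the planner for pickups would change $\OPT$ by an arbitrarily small amount. The lower bounds do not come from the planner's free pickups.} The loss is thus the average of a nonnegative \emph{loss rate}. This rate is the sum of $(v-\xi_t)^+$ over unserved riders, $(\xi_t-v)^+$ over served riders, and $(c_r+c_d)\,d\,\eta(n)$.

\emph{The cost of a wrong price.}
Consider a tick within a slot.
\begin{itemize}
\item If $p\ge\xi+2b$, the second stream is unserved and the loss rate is at least $b/4$.
\item If $p\le\xi-2b$, the loss rate is at least $b/C$. Indeed, if $|e-\xi|\ge b$, the second stream contributes $b/4$. Otherwise $(\theta+c_r)\eta(n)\ge b$ and $d\ge1-e\ge1/8$.
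\item If $p\le\xi-2b$ and $\theta\le c_d$, the loss rate in equilibrium is at least $1/32$. Idling is free, so $r\ge\xi>p\ge y$. Nobody is online, and the whole first stream is lost.
\end{itemize}

\emph{Wrong prices are unavoidable.}
Suppose that
\begin{equation}\label{eq:slot}
\omega\le\delta\qquad\text{or}\qquad\omega\le m/(48\ell).
\end{equation}
Condition on the history before a slot at which $Z$ is not frozen. Compare the branch where $Z$ moves up, marked $+$, with the branch where it stays put, marked $0$. Their prices agree at the first tick of the slot, and throughout the slot if $\omega\le\delta$. By \eqref{eq:slot} and the speed limit, they differ by at most $m/24$ during the slot. At each tick of the slot, therefore,
\[
(\xi^+-p^+)+(p^0-\xi^0)\ge\frac m{12}-\frac m{24}=4b .
\]
Either $p^+\le\xi^+-2b$, on a branch of probability $\nu/2$, or $p^0\ge\xi^0+2b$, on a branch of probability at least $1/2$. Averaging over ticks, every profile has loss at least $\nu m/C$. If $\theta\le c_d$, every equilibrium has loss at least $\min\{\nu,m\}/C$.

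For (a), take $\nu=1/2$ and $m=\frac1{24}\max\{\ell^{-1},\delta^{1/2}\}$. For (b), take $\nu=m=\frac17\max\{\ell^{-1/2},\delta^{1/3}\}$. Both choices satisfy \eqref{eq:slot}. For (c), use either market. Since $y=-\infty$ at $n=0$, it is an equilibrium for all drivers to stay offline, and the loss rate is then at least $1/32$ at all times.
\end{proof}

\section{Discussion \& Concluding Remarks}

A pricing algorithm that listens to drivers need not be fragile. When pickups are paid below cost, each log-off makes further log-offs more attractive, and no algorithm has a vanishing worst-case loss. When pickups are paid above cost, log-offs limit themselves and tell the platform what drivers expect. A rule with no forecast then attains, up to a constant, the best worst-case guarantee available to an informed platform with obedient drivers.

Our results have several limits. They cover self-enforcing coordination, and not a cartel that can bind its members. Drivers share their information about the market. Prices and the planner's selection of riders depend on the origin of a trip and not on its destination. As in \citet{ymw}, a pickup enters a driver's payoff as a known cost per unit of time, and does not postpone her next trip. Theorem~\ref{thm:nocycle} concerns periodic equilibria. We have not optimized the constants in Theorem~\ref{thm:upper}, and we do not claim that its dependence on $\tau$ is tight.

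Two directions seem especially worthwhile. One is to obtain the same rates with origin--destination prices. The other is to let drivers hold different information, so that the number online aggregates their forecasts.

\appendix

\section{Notation Table}

\begin{center}
\begin{tabular}{ll}
\toprule
$\theta$, $\kappa=\theta-c_d$ & pay per unit of pickup time, and its excess over cost\\
$p$, $e$, $y$ & price, rider's effective cost, driver's net pay\\
$N$, $n$, $\bar n$ & mass of drivers, online mass, target online mass\\
$d$, $\rho$ & total and per-driver dispatch rates\\
$u$, $r$, $g$ & continuation payoff, reservation price, gain from a dispatch\\
$\ell$, $\delta$, $h$ & speed limit, information delay, tick length\\
$\avg{\cdot}$ & expected time average\\
\bottomrule
\end{tabular}
\end{center}

\section{Proof of Theorem~\ref{thm:nocycle}}\label{app:cycle}

Let $\bar D(p)=D(p+(\theta+c_r)\eta(\bar n))$, and let $p^\circ$ be the unique solution of $\bar D(p^\circ)=\lambda_d$. The state $p=p^\circ$, $n=N=\bar n$, with $u=y-c_d\bar n/\lambda_d$, is an equilibrium. Define
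\[
L(p,m)=\int_{p^\circ}^p\big(\lambda_d-\bar D(v)\big)\,dv+\ell_+(\bar n-m)^++\ell_-(m-\bar n)^+ .
\]
The integral is strictly decreasing in $p$ below $p^\circ$ and strictly increasing above it.

Consider a periodic equilibrium, and put
\[
H=N-n,\qquad Q=\dot p\,\big(\bar D(p)-d\big).
\]
By \eqref{eq:bang}, $Q\ge0$. We will use repeatedly that the derivative of an absolutely continuous function vanishes almost everywhere on each of its level sets. We first show that $Q=0$ almost everywhere.

\paragraph{Case 1: $\theta>c_d$.}
Let $\zeta(z)=(\kappa\tau/z)^{1/\alpha}$ for $z>0$, and $\zeta(z)=\infty$ otherwise. The best response conditions say that $n=\min\{N,\zeta(u-p)\}$. After a change on a null set, $n$ and $H$ are therefore absolutely continuous. Almost everywhere,
\begin{equation}\label{eq:L}
\frac{d}{dt}L(p,n)=\dot p\,\big(\lambda_d-\bar D(p)-\dot n\big)=-Q+\dot p\,\dot H .
\end{equation}

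Call a component of the open set $\{H>0\}$ a \emph{spell}. During a spell $y=u$, so $\dot u=c_d$. Since $u$ is periodic, spells are bounded intervals, and $H$ vanishes at their ends. During a spell we also have
\[
\frac d{dt}\,\kappa\eta(n)=c_d-\dot p .
\]
As $\ell_+>c_d$, the online mass moves monotonically toward $\bar n$. If it reaches $\bar n$, it stays there, with $\dot p=c_d$, until the spell ends. Moreover,
\begin{equation}\label{eq:bubble}
\text{a spell during which $n$ reaches $\bar n$ ends at a price of at most $p^\circ$.}
\end{equation}
Otherwise $\dot H=\lambda_d-\bar D(p)>0$ near its end, and $H$ could not return to zero.

There are thus two kinds of spell.
\begin{itemize}
\item The slope $\dot p$ is constant, or switches from $-\ell_-$ to $c_d$ at some time $s$. Then $\int\dot p\,\dot H$ over the spell equals $0$ or $-(\ell_-+c_d)H(s)$. By \eqref{eq:L}, $L(p,n)$ changes by at most $-\int Q$.
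\item The slope switches from $\ell_+$ to $c_d$. By \eqref{eq:bubble}, $p$ increases while remaining below $p^\circ$, and $n$ moves toward $\bar n$. So $L(p,n)$ strictly decreases.
\end{itemize}
Almost everywhere outside spells, the derivative in \eqref{eq:L} is $-Q$. The total change over a period starting at a zero of $H$ is zero. Hence there is no spell of the second kind, and $Q=0$ almost everywhere.

\paragraph{Case 2: $\theta=c_d$.}
Let $w=p-u$. Where $w<0$ we have $n=0$ and $\dot w=\ell_+-c_d>0$. A periodic function with this property has no negative minimum, so $w\ge0$. Almost everywhere on $\{w=0\}$ we have $\dot p=\dot u=c_d$, which forces $n=\bar n$. Thus almost every time with $n<N$ has
\[
w=0,\qquad\dot p=c_d,\qquad n=\bar n<N .
\]

We claim that $p\le p^\circ$ at these times. While $N>\bar n$, wherever $w>0$ we have $\dot w\le-\ell_--c_d+\lambda_rw/\bar n$, so $w$ cannot leave zero. If $p>p^\circ$, it follows that $\dot p=c_d$ and $\dot N=\lambda_d-\bar D(p)>0$ forever. This contradicts periodicity.

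Almost everywhere on $\{n=N\}$, the derivative of $L(p,N)$ is $-Q$. On $\{n<N\}$ it is $(c_d+\ell_-)(\lambda_d-\bar D(p))$. This is negative almost everywhere on that set, because $p\le p^\circ$ and $\dot p\ne0$ there. Periodicity gives $n=N$ and $Q=0$ almost everywhere. We may take $H\equiv0$, so this case has no spells.

\paragraph{Conclusion.}
In both cases $n$ and $d$ are continuous. Since $Q=0$, and $\dot p\ne0$ whenever $n\ne\bar n$, we have $d=\bar D(p)$ at all times. The average of $d$ is $\lambda_d$, so $p(t_0)=p^\circ$ for some $t_0$.

Near any such $t_0$ we have $0<d<\lambda_r$. Strict monotonicity of $D$ then gives $n=\bar n$, and so $\dot H=\lambda_d-\bar D(p)$. In this neighborhood, almost every time with $H=0$ has $p=p^\circ$ and $\dot p=0$, while $\dot p=c_d$ where $H>0$. Thus $p\ge p^\circ$ just after $t_0$. A spell containing one of these later times would violate \eqref{eq:bubble}. So $H=0$ and $p=p^\circ$ on an interval to the right of $t_0$. By continuity the argument can be repeated at the end of any such interval, and the equilibrium is the steady state.

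Finally, we check that the rule is stabilizing. With all drivers online, $L(p,N)$ has derivative $-Q\le0$ and a strict minimum at $(p^\circ,\bar n)$. Near this point, $Q>0$ off the line $N=\bar n$, and orbits cross that line transversally except at the point itself. Forward solutions are therefore unique and continuous in the initial state, and LaSalle's principle gives asymptotic stability. With all drivers offline, the dynamics are simply $\dot p=\ell_+$ and $\dot N=\lambda_d$. \qed

\section{Existence of Equilibrium in Theorem~\ref{thm:upper}}\label{app:exist}

The scenario tree is finite, so the profiles form a compact convex subset of a Euclidean space. Given a profile, compute masses, prices and dispatch rates forward in time, and then compute $u$ backward from \eqref{eq:bellman}.

The functions $f$ and $D_{i,t}$ are continuous, and $d$ vanishes for $n$ near zero. Hence $N$, $p$, $\rho$, $\rho g$, $u$ and $r$ depend continuously on the profile. So does $y$, as a map into the extended real line.

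Assign to each profile the set of all profiles whose actions and online fractions satisfy the equilibrium conditions for these values of $u$, $r$ and $y$. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point, which is an equilibrium. \qed

\end{document}
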